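\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\title{A 4.56-Approximation for Generalized Malleable Scheduling under Monotone Submodular Processing Speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Malleable Scheduling under Submodular Processing Speeds}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A generalized malleable job runs on a set of machines chosen by the scheduler, at a speed that depends on this set. Fotakis, Matuschke, and Papadigenopoulos approximated the minimum machine load within a factor of $193$ for $M^\natural$-concave speeds and asked whether submodular speeds also admit a constant factor. We answer this question affirmatively. For monotone submodular speeds, a deterministic ascending auction approximates both load and makespan within a factor of $4.56$. A second auction gives constant factors for non-monotone submodular speeds and, with a demand oracle, for fractionally subadditive speeds. The previous guarantees for these three classes were logarithmic.
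\end{abstract}

\section{Introduction}

Many tasks in computing and production finish sooner when several machines work on them together. \emph{Malleable} jobs, which go back to Du and Leung~\cite{DL}, model this situation. The scheduler selects a set of machines for each job, and these machines process it during a common, uninterrupted interval. For identical machines, constant factors~\cite{TWY} and, under the monotone work assumption, approximation schemes~\cite{JT,JL} are available.

Heterogeneous machines were studied in three papers by Fotakis, Matuschke, and Papadigenopoulos. The first~\cite{FMP1} gives a $3.16$-approximation when the processing time is a suitable function of the sum of the individual machine speeds. The second~\cite{FMP2} lets the speed of a job be a set function. For scaled matroid ranks, it approximates the load within $4$ and the makespan within $5$. For $n$ jobs and $m$ machines, it obtains the factor $O(\log\min\{n,m\})$ for submodular speeds and, using a demand oracle, for fractionally subadditive speeds.

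The third paper~\cite{FMP3} is the closest to ours. For $M^\natural$-concave speeds, it approximates the load within $193$, and hence the makespan within $193\cdot\frac{2e}{e-1}\approx 611$. Its rounding procedure depends on the matroid structure of demand sets, which submodular functions lack, and it leaves a constant factor for submodular speeds as an open question. We are not aware of any later improvement of these bounds.

In this work, we resolve this question, reduce both factors of~\cite{FMP3} to $4.56$, and show that constant factors persist beyond submodularity.

\subsection{The Model and Main Results}

Let $J$ be a set of $n$ jobs and $M$ a set of $m$ machines. Job $j$ has a \emph{speed function} $g_j:2^M\to\mathbb{Q}_{\ge0}$ with $g_j(\emptyset)=0$. It is given by a value oracle whose answers have polynomial encoding length. On the set $S$, the job takes time $f_j(S):=1/g_j(S)$, where $1/0=\infty$. An \emph{assignment} $\mathbf S=(S_j)_{j\in J}$ selects a non-empty set for each job, and its \emph{load} is
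\[
L(\mathbf S):=\max_{i\in M}\sum_{j:\,i\in S_j}f_j(S_j).
\]
A \emph{schedule} additionally gives each job a time interval of length $f_j(S_j)$, such that jobs with a common machine do not overlap. The problem \textsc{Assignment} minimizes the load, and \textsc{Scheduling} minimizes the \emph{makespan}, i.e., the last completion time.

Let $L^*$ be the minimum load, which we assume to be finite. The load of a schedule never exceeds its makespan. A schedule of makespan at most $\alpha L^*$ is therefore an $\alpha$-approximation for both problems.

\begin{theorem}\label{thm:main}
For monotone submodular speeds, and for $M^\natural$-concave speeds, a schedule of makespan at most $4.56\,L^*$ can be computed in deterministic polynomial time.
\end{theorem}

The algorithm solves no linear program. It also improves the factor $5$ for \textsc{Scheduling} with scaled matroid ranks. The factors $3.16$ and $4$ quoted above remain better in their special cases.

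\begin{theorem}\label{thm:xos}
In deterministic polynomial time, one can compute a schedule of makespan at most
\begin{enumerate}
\item[(a)] $48\,L^*$ for fractionally subadditive speeds, using value and demand oracles;
\item[(b)] $289\,L^*$ for possibly non-monotone submodular speeds, using value oracles.
\end{enumerate}
\end{theorem}

In~(a), polynomially many value queries alone cannot give a constant factor~\cite{FMP2}.

Both theorems rest on auctions in which jobs displace each other and machine prices grow geometrically. If the target load is achievable, the sum of all prices stays in $O(m)$, so the auction ends quickly.

Several ingredients come from earlier work. Ascending auctions were developed for gross substitutes in~\cite{KC} and for submodular bidders in~\cite{FKL}, and exponential prices are a standard tool for packing problems~\cite{PST}. From~\cite{FMP1,FMP2} we take the idea of letting a job discard its most heavily loaded machines, together with the use of marginal values as additive lower bounds. Our first auction maintains a pseudoforest like that in~\cite{LST}. Our second auction sets prices by additive clauses as in~\cite{DNS}, and it charges abandoned bids as is done for streaming matchings~\cite{FKMSZ}. Related rounding problems have been treated by cycle cancelling for submodular valuations~\cite{CKKM} and, with a doubly logarithmic loss, by the local lemma for weighted hypergraphs~\cite{BGR}.

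\subsection{Submodularity, Fractional Subadditivity and $M^\natural$-concavity}\label{sec:classes}

We write $p(S):=\sum_{i\in S}p_i$ for a vector $p$, and $g(i\mid T):=g(T\cup\{i\})-g(T)$. A set is \emph{demanded} at prices $p$ if it maximizes $g(S)-p(S)$, and a \emph{demand oracle} returns such a set. The function $g$ is
\begin{itemize}
\item \emph{monotone} if $g(S)\le g(T)$ for $S\subseteq T$;
\item \emph{submodular} if $g(i\mid S)\ge g(i\mid T)$ for $S\subseteq T$ and $i\notin T$;
\item \emph{fractionally subadditive} (XOS) if every set $S$ has a \emph{clause}, i.e., a vector $w\in\mathbb R^S_{\ge0}$ with $w(S)=g(S)$ and $w(T)\le g(T)$ for all $T\subseteq S$;
\item \emph{$M^\natural$-concave} if, whenever $S$ is demanded and some prices are raised, the elements of $S$ with unchanged prices are contained in a set demanded at the new prices.
\end{itemize}

Every $M^\natural$-concave function $g$ is submodular. Its monotone closure $\bar g(S):=\max_{T\subseteq S}g(T)$ is the convolution of $g$ with the zero function and hence again $M^\natural$-concave, and the greedy algorithm finds a maximizing $T$~\cite{Mur,PL}. A schedule for the closures becomes a schedule for the original speeds by passing to these subsets. It thus suffices to prove Theorem~\ref{thm:main} for monotone submodular speeds.

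\medskip\noindent\textbf{Example: Coverage Speeds.}
Suppose that every machine offers a set of capabilities, every job gives each capability a non-negative weight, and $g_j(S)$ is the total weight of the capabilities present in $S$. These speeds are monotone and submodular, but in general not $M^\natural$-concave.

\subsection{Organization of the Paper}

Section~\ref{sec:prices} relates machine prices to the optimal load. Section~\ref{sec:overview} outlines the algorithm for Theorem~\ref{thm:main}, and Section~\ref{sec:analysis} analyzes its two steps. Section~\ref{sec:xos} presents the rounding procedure for Theorem~\ref{thm:xos}, and Section~\ref{sec:fair} gives a consequence for fair allocation. The appendix contains a numerical estimate and the ellipsoid arguments that complete the proof of Theorem~\ref{thm:xos}.

\section{Machine Prices}\label{sec:prices}

In Sections~\ref{sec:prices}--\ref{sec:analysis}, all speeds are monotone and submodular. Fix a target load $C\ge\max_j f_j(M)$ and scale time so that $C=1$. Then $g_j(M)\ge1$ for all $j$. We use the constants
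\[
a:=2.5,\qquad b:=2.05,\qquad \rho:=a+b=4.55,\qquad \theta:=1/a=0.4,\qquad \varepsilon:=0.001
\]
and the function
\[
\psi(t):=\min\Big\{\frac{t}{1-\theta},\ t+\theta\Big\}\qquad(t\ge0).
\]
This function is increasing and concave with $\psi(0)=0$, and hence subadditive.

The next lemma gives every job a budget $\lambda_j(p)$. The budgets sum to at most the total price, and a job of low speed can always find a machine that is cheap relative to its budget. The budgets appear only in the analysis.

\begin{lemma}\label{lem:prices}
Let $\mathbf S^*$ be an assignment with $L(\mathbf S^*)\le1$. For $p\in\mathbb R^M_{>0}$, define $\lambda_j(p):=f_j(S_j^*)\,p(S_j^*)$. Then $\sum_j\lambda_j(p)\le p(M)$. Moreover, if $g_j(T)\le\theta$, then some $i\in M\setminus T$ satisfies
\[
p_i\le\lambda_j(p)\,\psi\big(g_j(i\mid T)\big).
\]
\end{lemma}
\begin{proof}
We have $\sum_j\lambda_j(p)=\sum_i p_i\sum_{j:\,i\in S_j^*}f_j(S_j^*)\le p(M)$.

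For the second claim, let $S:=S_j^*$. Then $g_j(S)\ge1$, so $S\setminus T\neq\emptyset$. Submodularity and monotonicity give $\sum_{i\in S\setminus T}g_j(i\mid T)\ge g_j(S)-\theta$. Hence
\[
\sum_{i\in S\setminus T}\psi\big(g_j(i\mid T)\big)\ \ge\ \psi\big(g_j(S)-\theta\big)\ =\ g_j(S),
\]
where the equality uses $g_j(S)\ge1$. After multiplication by $\lambda_j(p)$, the right-hand side becomes $p(S)\ge p(S\setminus T)$. So some $i\in S\setminus T$ satisfies the claim. \qed
\end{proof}

\section{Overview of the Algorithm}\label{sec:overview}

The algorithm maintains a \emph{queue system}. Each machine has a queue of distinct jobs, possibly preceded by a dummy. The entries of a queue have positive \emph{shares} that sum to $1$. We write $x_{ij}$ for the share of job $j$ on machine $i$, with $x_{ij}=0$ if $j$ is not in that queue. The front entry is the \emph{owner} of the machine, and all other entries are its \emph{guests}. A job may own many machines, but it is a guest of at most one, which we denote by $q_j$.

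Let $T_j$ be the set of machines owned by $j$, and let $T_j(u):=\{i\in T_j:x_{ij}\ge u\}$. Call $j$ \emph{fast} if
\begin{equation}\label{eq:fast}
f_j(T_j(u))\le a+bu\qquad\text{for some }u\in(0,1].
\end{equation}
It suffices to test the values $u=x_{ij}$ with $i\in T_j$. If $j$ is not fast, then taking $u$ close to $0$ shows that $g_j(T_j)<\theta$. The \emph{requirement} of a guest $j$ is
\begin{equation}\label{eq:req}
d_j:=\max\Big\{\frac{f_j(T_j\cup\{q_j\})}{b},\ \frac{f_j(\{q_j\})}{\rho}\Big\}.
\end{equation}
A guest $j$ is \emph{satisfied} if $x_{q_jj}\ge d_j$. A job that is not a guest is \emph{satisfied} if it is fast.

The first step of the algorithm is an auction that tries to satisfy all jobs. We analyze it in Sections~\ref{sec:auction} and~\ref{sec:bound}.

\begin{lemma}\label{lem:step1}
Step~1 runs in polynomial time. It either returns a queue system in which all jobs are satisfied, or it correctly reports that $L^*>1$.
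\end{lemma}

The second step selects machine sets and starting times. We describe it in Section~\ref{sec:schedule}.

\begin{lemma}\label{lem:step2}
Given a queue system in which all jobs are satisfied, Step~2 computes in polynomial time a schedule of makespan at most $\rho$.
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:main}]
For the unscaled instance, let $C_0:=\max_jf_j(M)$. Monotonicity gives $L^*\ge C_0$, and assigning every job to $M$ gives $L^*\le nC_0$. Try the targets $C=1.002^kC_0$ for $k=0,1,\dots$ until Step~1 succeeds. By Lemma~\ref{lem:step1}, this takes $O(1+\log n)$ trials and ends with $C\le1.002\,L^*$. Step~2 then yields a makespan of at most $4.55\,C<4.56\,L^*$. \qed
\end{proof}

\section{Description and Analysis of the Two Steps}\label{sec:analysis}

\subsection{Step 1A: Running the Auction}\label{sec:auction}

Every queue entry carries a \emph{bid}, which is fixed when the entry is created. The price $p_i$ of machine $i$ is defined as $1+\varepsilon$ times the bid of its owner. Initially, every queue consists of a dummy with share $1$ and bid $1/(1+\varepsilon)$, so all prices are $1$.

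While there is an unsatisfied job, pick one such job $j$ and perform the following iteration.
\begin{enumerate}
\item \emph{Join.} If $j$ is not a guest, choose $q\in M\setminus T_j$ maximizing $\psi(g_j(q\mid T_j))/p_q$. Append $j$ to the queue of $q_j:=q$ with share $0$ and bid $\beta_{qj}:=p_q$. Record $\Delta_{qj}:=g_j(q\mid T_j)$.
\item \emph{Transfer.} In the queue of $q_j$, move share from the front entry to $j$, deleting the front entry whenever its share reaches $0$. Stop as soon as the share of $j$ equals $d_j$ or $j$ is at the front.
\item \emph{Test.} If $p(M)>4000m$, stop and report that $L^*>1$.
\end{enumerate}

A job that joins a queue is not fast, so $g_j(T_j)<\theta<g_j(M)$. By submodularity, the machine $q$ exists and $\Delta_{qj}>0$. Thus $d_j$ is finite and positive, and $j$ receives a positive share. A guest that reaches the front, in its own iteration or in that of another job, becomes the owner and ceases to be a guest.

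\begin{lemma}\label{lem:inv}
The auction maintains the following properties.
\begin{enumerate}
\item Prices never decrease, and $p_i\le(1+\varepsilon)\beta_{ij}$ whenever $j$ is in the queue of $i$.
\item $\sum_{i\in A}\Delta_{ij}\le g_j(A)$ for all $j\in J$ and $A\subseteq T_j$.
\item If $j$ is a guest of $q$, then $j$ is not fast, $x_{qj}\le d_j$, and both $g_j(q\mid T_j)$ and $g_j(\{q\})$ are at least $\Delta_{qj}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We claim that the bids in the queue of $i$ are non-decreasing from front to back and lie in $[p_i/(1+\varepsilon),p_i]$. Appending the bid $p_i$ preserves this. Deleting the front entry cannot lower the front bid or the price, so it preserves the claim as well. This proves Property~1.

For Property~2, order $A$ by the creation times of the current entries of $j$. When $j$ joined the queue of $i\in A$, it was not a guest, so it owned the set $A_{<i}$ of all earlier elements of $A$. Submodularity gives $\Delta_{ij}\le g_j(i\mid A_{<i})$, and these bounds sum to $g_j(A)$.

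For Property~3, note that while $j$ remains a guest, it gains no machine, and its shares on the machines it owns do not grow. Hence $T_j$ and all sets $T_j(u)$ can only shrink. By monotonicity, $j$ does not become fast and $d_j$ does not decrease. The transfer rule then ensures $x_{qj}\le d_j$. The bounds by $\Delta_{qj}$ follow from submodularity. \qed
\end{proof}

\subsection{Step 1B: Bounding the Prices}\label{sec:bound}

Define the \emph{volume} of job $j$ as $W_j:=\sum_{i:\,x_{ij}>0}\psi(\Delta_{ij})\,x_{ij}$. We show that every volume stays below $1$ by a fixed margin. This requires the following estimate, which is proved in Appendix~\ref{app:calc}.

\begin{lemma}\label{lem:calc}
Let $I(v):=\int_0^1\min\{v,\frac1{a+bu}\}\,du$. For all $v\in[0,\theta]$,
\[
\frac{I(v)}{1-\theta}+\frac1{b(1-\theta+v)}\ \le\ \kappa:=\frac{2.0474}{2.05}.
\]
\end{lemma}

\begin{lemma}\label{lem:volume}
Throughout the auction, $W_j\le\kappa$ for all $j\in J$.
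\end{lemma}
\begin{proof}
The volume of $j$ is initially $0$ and grows only during transfers to $j$. Consider such a transfer, and let $T_j$, $T_j(u)$, $q:=q_j$ and $d_j$ refer to its beginning. Put $v:=g_j(T_j)$ and $\Delta:=\Delta_{qj}$.

Since $j$ is not fast, we have $v<\theta$ and $g_j(T_j(u))\le\min\{v,1/(a+bu)\}$ for all $u\in(0,1]$. The shares on $T_j$ do not change during the transfer. By Property~2 of Lemma~\ref{lem:inv},
\[
\sum_{i\in T_j}\psi(\Delta_{ij})x_{ij}\ \le\ \frac1{1-\theta}\int_0^1\sum_{i\in T_j(u)}\Delta_{ij}\,du\ \le\ \frac{I(v)}{1-\theta}.
\]
After the transfer we have $x_{qj}\le d_j$, so Property~3 and~\eqref{eq:req} give
\[
\psi(\Delta)\,x_{qj}\ \le\ \max\Big\{\frac{\psi(\Delta)}{b(v+\Delta)},\ \frac{\psi(\Delta)}{\rho\Delta}\Big\}.
\]
The function $t\mapsto\psi(t)/(v+t)$ is non-decreasing for $t\le1-\theta$. Because $v<\theta$, it is decreasing for $t\ge1-\theta$. As $\psi(1-\theta)=1$, the first term in the maximum is at most $1/(b(1-\theta+v))$. The second term satisfies the same bound, because
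\[
\frac{\psi(\Delta)}{\rho\Delta}\le\frac1{\rho(1-\theta)}<\frac1b<\frac1{b(1-\theta+v)}.
\]
Adding the contributions of $T_j$ and $q$ and applying Lemma~\ref{lem:calc} gives $W_j\le\kappa$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:step1}]
Suppose that $L^*\le1$, and fix an optimal assignment $\mathbf S^*$. When $j$ joins the queue of $i$, Lemma~\ref{lem:prices} and the choice of $i$ give $\beta_{ij}\le\lambda_j(p)\psi(\Delta_{ij})$. This inequality remains true later, because prices never decrease.

A machine owned by a dummy has price $1$. On every other machine, the shares of the jobs sum to $1$. After each iteration, we therefore have
\begin{align*}
p(M)&\le m+\sum_j\sum_ip_ix_{ij}\le m+(1+\varepsilon)\sum_j\sum_{i:\,x_{ij}>0}\beta_{ij}x_{ij}\\
&\le m+(1+\varepsilon)\sum_j\lambda_j(p)W_j\le m+(1+\varepsilon)\kappa\,p(M),
\end{align*}
by Lemmas~\ref{lem:inv}, \ref{lem:volume} and~\ref{lem:prices}. Since $(1+\varepsilon)\kappa<1-\frac1{4000}$, we get $p(M)\le4000m$. So the auction reports $L^*>1$ only if this is true.

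It remains to bound the running time for arbitrary $L^*$. Because of the test, all bids of jobs lie in $[1,4000m]$. An entry is deleted only from the front, where the price is $1+\varepsilon$ times its bid. Successive bids of one job on one machine thus grow by a factor of at least $1+\varepsilon$. Hence there are at most $K:=nm\,(1+\log_{1+\varepsilon}(4000m))$ joins, and at most $K$ deletions of job entries.

Now consider an iteration of $j$ without a join. Then $j$ was a satisfied guest of the same machine at the end of its previous iteration, and its share there has not changed since. So $d_j$ has increased, which means that an entry of $j$ was deleted in between. There are therefore at most $2K$ iterations in total.

Finally, every share lies in $[0,1]$ and is an integer combination of $1$ and the requirements encountered so far. Prices are powers of $1+\varepsilon$ with exponent $O(1+\log m)$. All numbers thus have polynomial encoding length. \qed
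\end{proof}

\subsection{Step 2: Constructing the Schedule}\label{sec:schedule}

Suppose that all jobs are satisfied. Draw an arc from every guest $j$ to the owner of $q_j$, unless this owner is a dummy. The resulting digraph on $J$ has no loops and out-degree at most one, so its directed cycles are vertex-disjoint. Call a guest \emph{cyclic} if it lies on a cycle and \emph{regular} otherwise. We assign the jobs as follows.
\begin{itemize}
\item A job $j$ that is not a guest receives $S_j:=T_j(u_j)$, where $u_j$ satisfies~\eqref{eq:fast}. It takes time at most $a+bu_j\le\rho$.
\item A cyclic guest $j$ receives $S_j:=\{q_j\}$. By~\eqref{eq:req}, it takes time at most $\rho x_{q_jj}$.
\item A regular guest $j$ receives $S_j:=T_j\cup\{q_j\}$. By~\eqref{eq:req}, it takes time at most $bx_{q_jj}$.
\end{itemize}
Jobs of the first two kinds are scheduled to finish exactly at time $\rho$.

To place the regular guests, we label each machine \emph{early} or \emph{late}. A machine is early if its owner is not a regular guest. If its owner is a regular guest $j$, it receives the label opposite to that of $q_j$. This recursion terminates, since otherwise the owners encountered would form a cycle of regular guests.

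Let $G_i$ be the set of regular guests of machine $i$. Their total processing time is at most $b\sum_{j\in G_i}x_{ij}\le b$. We run them consecutively, starting at time $0$ if $i$ is early and finishing at time $\rho$ if $i$ is late.

\begin{proof}[of Lemma~\ref{lem:step2}]
The construction takes polynomial time, and every job runs within $[0,\rho]$. A machine $i$ is used only by its guests and possibly its owner. It can have a cyclic guest only if its owner is cyclic. We check that no two jobs overlap on $i$.

If the owner is a dummy, only the jobs of $G_i$ use $i$, and they run consecutively.

If the owner $j$ is not a guest, then $i$ is early, and $G_i$ finishes by time $b(1-x_{ij})$. If $j$ uses $i$, then $u_j\le x_{ij}$, so $j$ starts no earlier than $\rho-a-bu_j\ge b(1-x_{ij})$.

If the owner $j$ is a regular guest, then $j$ runs within one of the intervals $[0,b]$ and $[\rho-b,\rho]$, and $G_i$ runs within the other. These intervals are disjoint, since $2b<\rho$.

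If the owner is cyclic, then it does not use $i$, and $i$ is early. The only possible cyclic guest of $i$ is the predecessor $k$ of the owner on its cycle. If $k$ is a guest of $i$, then $G_i$ finishes by time $b(1-x_{ik})$, and $k$ starts no earlier than $\rho(1-x_{ik})$. \qed
\end{proof}

\section{Fractionally Subadditive and Non-monotone Speeds}\label{sec:xos}

Without submodularity, a job may be unable to replace lost machines one at a time. Our second auction therefore lets jobs bid on whole bundles. The candidate bundles come from the following configuration LP.
\begin{alignat}{3}
\textbf{maximize: }\ && V\quad & \tag{P}\label{lp}\\
\textbf{s.t.: }\ &&\sum_{S\subseteq M}g_j(S)\,z(S,j)&\ \ge\ V&\quad&\forall j\in J\notag\\
&&\sum_{S\subseteq M}z(S,j)&\ \le\ 1&&\forall j\in J\notag\\
&&\sum_{j\in J}\sum_{S\ni i}z(S,j)&\ \le\ 1&&\forall i\in M\notag\\
&&z&\ \ge\ 0\notag
\end{alignat}
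Its optimal value $V^*$ is at least $1/L^*$, since an optimal assignment $\mathbf S^*$ gives the solution $z(S_j^*,j)=f_j(S_j^*)/L^*$.

We do not assume an oracle for clauses. The rounding procedure works with tentative clauses instead, and it refutes one of them if it fails.

\begin{lemma}\label{lem:round}
Let $(z,V)$ be feasible for~\eqref{lp}, with $V>0$ and an explicitly listed support. For each $(S,j)$ in the support, let $w^{S,j}\in\mathbb Q^S_{\ge0}$ satisfy $w^{S,j}(S)=g_j(S)$ and $w^{S,j}_i\le g_j(\{i\})$ for all $i\in S$. In polynomial time, one can find either a schedule of makespan at most $48/V$, or a pair $(S,j)$ in the support and a set $T\subseteq S$ with $w^{S,j}(T)>g_j(T)$.
\end{lemma}

We prove this lemma in the next two subsections, with speeds scaled so that $V=1$. Appendix~\ref{app:lp} derives Theorem~\ref{thm:xos} from it.

\subsection{Single-machine Assignments}

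As in Step~1 of~\cite{FMP3}, we first remove the jobs that rely on individually fast machines. Define
\[
M_j^+:=\{i\in M:g_j(\{i\})\ge\tfrac1{14}\},\qquad y_{ij}:=\sum_{S\ni i}w_i^{S,j}z(S,j).
\]
Then $\sum_iy_{ij}\ge1$ for every job $j$, and $\sum_{j:\,i\in M_j^+}f_j(\{i\})\,y_{ij}\le1$ for every machine $i$.

Let $J_1$ be the set of jobs with $\sum_{i\in M_j^+}y_{ij}\ge\frac17$. Restricting $y$ to the sets $M_j^+$ and normalizing gives a fractional assignment of $J_1$ to single machines. Its loads are at most $7$, and it uses only processing times of at most $14$. By the rounding theorem of Lenstra, Shmoys, and Tardos~\cite{LST}, a fractional assignment with loads at most $D$ and processing times at most $t$ can be turned in polynomial time into an integral one with loads at most $D+t$. We thus assign $J_1$ to single machines with load at most $21$.

\subsection{An Auction for Bundles}

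Let $J_2:=J\setminus J_1$. For $j\in J_2$, obtain $\bar w^{S,j}$ from $w^{S,j}$ by setting the coordinates in $M_j^+$ to $0$. All coordinates are then below $\frac1{14}$, and
\begin{equation}\label{eq:mass}
\sum_Sz(S,j)\,\bar w^{S,j}(S)\ge\tfrac67.
\end{equation}

Initially, all prices are $1$ and all jobs in $J_2$ are \emph{active}. While there is an active job $j$, do the following.
\begin{enumerate}
\item Find the smallest $\pi>0$ for which some $S$ with $z(S,j)>0$ has the property that $\{i\in S:\pi\bar w_i^{S,j}\ge2p_i\}$ has $\bar w^{S,j}$-weight at least $\frac19$.
\item Let $B$ be an inclusion-minimal subset of this set with weight at least $\frac19$. It becomes the \emph{current bundle} of $j$, and the previous bundle of $j$ is \emph{abandoned}.
\item On each $i\in B$, job $j$ places the bid $\pi\bar w_i^{S,j}$, which becomes the new price $p_i$.
\end{enumerate}
By~\eqref{eq:mass}, the number $\pi$ exists, and it is one of the ratios $2p_i/\bar w_i^{S,j}$. The bundle $B$ has weight at most $\frac19+\frac1{14}=\frac{23}{126}$.

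A bid is \emph{standing} if it is the latest bid on its machine, and \emph{beaten} otherwise. Let $R_j$ be the part of the current bundle of $j$ on which its bids are standing. The job becomes inactive when it bids. It becomes active again when the weight of $R_j$, measured by the vector used for this bundle, drops below $\frac1{27}$.

\begin{lemma}\label{lem:bundle}
The bundle auction maintains $p(M)\le47m$ and ends after fewer than $6m$ iterations.
\end{lemma}
\begin{proof}
Consider the state after any iteration. Let $\pi_j$ be the value of $\pi$ last used by $j$, or $0$ if $j$ has not yet bid, and let $\Pi:=\sum_{j\in J_2}\pi_j$.

When $j$ chose $\pi_j$, the set $\{i\in S:\pi_j\bar w_i^{S,j}>2p_i\}$ had weight below $\frac19$ for every $S$ with $z(S,j)>0$. Otherwise a smaller value would have qualified. Thus $p(S)\ge\frac{\pi_j}2(\bar w^{S,j}(S)-\frac19)$. This is still true now, since prices only rise. By~\eqref{eq:mass} and the constraints of~\eqref{lp},
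\begin{equation}\label{eq:lower}
p(M)\ \ge\ \sum_{j\in J_2}\sum_Sz(S,j)\,p(S)\ \ge\ \tfrac12\big(\tfrac67-\tfrac19\big)\Pi\ =\ \tfrac{47}{126}\Pi.
\end{equation}

Let $X$ be the sum of all standing bids and $Y$ the sum of all beaten bids. Successive bids on a machine at least double, so $Y\le X$.

When a bundle is abandoned, its standing bids cover weight less than $\frac1{27}$, and its beaten bids cover weight more than $\frac2{27}$. Within a bundle, bids are proportional to weights, and beaten bids stay beaten. The standing bids of all abandoned bundles therefore sum to at most $Y/2$. The bids of all current bundles sum to at most $\frac{23}{126}\Pi$. Hence $X\le\frac{23}{126}\Pi+X/2$, that is, $X\le\frac{46}{126}\Pi$. With~\eqref{eq:lower}, we obtain
\[
p(M)\le m+X\le m+\tfrac{46}{47}\,p(M),
\]
and so $p(M)\le47m$.

Every iteration at least doubles some price. By concavity of the logarithm, the number of iterations is at most $\sum_i\log_2p_i\le m\log_247<6m$. \qed
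\end{proof}

\begin{proof}[of Lemma~\ref{lem:round}]
Each new price is twice an old price times a ratio of two input weights. By Lemma~\ref{lem:bundle}, all numbers have polynomial length, and the auction takes polynomial time.

At its end, the sets $R_j$ are pairwise disjoint. Each lies in some $S$ with $z(S,j)>0$ and $w^{S,j}(R_j)\ge\frac1{27}$. If $w^{S,j}(R_j)>g_j(R_j)$ for some $j$, we return this violation. Otherwise, all jobs $j\in J_2$ start at time $0$ on their sets $R_j$ and finish by time $27$. The jobs in $J_1$ follow and finish by time $27+21=48$. \qed
\end{proof}

\section{A Consequence for Fair Allocations}\label{sec:fair}

In \textsc{Max-min Fair Allocation} (MMFA), items are distributed among agents so as to maximize the smallest utility. A \emph{$\beta$-augmented $\alpha$-approximation} may give each item to $\beta$ agents, and it must secure every agent a $1/\alpha$ fraction of the unaugmented optimum.

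It is shown in~\cite[Section~5]{FMP3} that, for any class of functions closed under the truncations $g\mapsto\min\{g,t\}$, an $\alpha$-approximation for \textsc{Assignment} yields an $\lfloor\alpha\rfloor$-augmented $\alpha$-approximation for MMFA. Monotone submodular functions form such a class, so Theorem~\ref{thm:main} gives the following.

\begin{corollary}
MMFA with monotone submodular utilities admits a deterministic $4$-augmented $4.56$-approximation using value oracles.
\end{corollary}

The corresponding result in~\cite{FMP3} is a $78$-augmented $193$-approximation for $M^\natural$-concave utilities.

\section{Conclusion}

We have shown that generalized malleable scheduling admits constant-factor approximations for all submodular speeds and, with a demand oracle, for all fractionally subadditive speeds.

Additive MMFA is NP-hard to approximate within any factor below $2$~\cite{BD}. By the reduction in Section~\ref{sec:fair}, the best factor for \textsc{Assignment} with monotone submodular speeds therefore lies between $2$ and $4.56$, unless $\mathrm P=\mathrm{NP}$. Determining it remains open.

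We also do not know whether subadditive speeds admit a constant factor with demand oracles. Our bundle auction needs clauses to relate lost speed to beaten bids. For the related problem of maximin shares under subadditive valuations, Li and Sun~\cite{LS} recently obtained an $\Omega(1/\log^*n)$ guarantee and left a constant open.

\appendix

\section{Appendix to Section~\ref{sec:analysis}: Proof of Lemma~\ref{lem:calc}}\label{app:calc}

We must show that $h(v):=\frac53\,b\,I(v)+\frac1{v+0.6}$ is at most $2.0474$ on $[0,0.4]$.

For $v\le1/\rho$ we have $I(v)=v$, and so $h'(v)\ge\frac{41}{12}-\frac{25}9>0$. It therefore suffices to consider $v\in[1/\rho,0.4]$. Splitting the integral at $u=(1/v-a)/b$ gives
\[
h(v)=\tfrac53\big(1-2.5v+\ln(4.55v)\big)+\frac1{v+0.6}.
\]
This function is concave on the interval, because
\[
h''(v)=-\frac5{3v^2}+\frac2{(v+0.6)^3}\le-\frac{125}{12}+\frac{250}{27}<0.
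\]
Using $\ln1.4105<0.34395$, we find
\begin{align*}
h(0.31)&<\tfrac53\cdot0.56895+1.09891<2.0472,\\
h'(0.31)&=\tfrac{75}{62}-\tfrac{10000}{8281}\in(0,\,0.0021).
\end{align*}
A concave function lies below its tangents, so $h(v)<2.0472+0.09\cdot0.0021<2.0474$. \qed

\section{Appendix to Section~\ref{sec:xos}: Proof of Theorem~\ref{thm:xos}}\label{app:lp}

We use the following facts about the ellipsoid method~\cite[Chapter~6]{GLS}. Consider a rational linear system whose inequalities have polynomial encoding length, given by a separation oracle. With polynomially many steps and oracle calls, one can either find a feasible point or show that the inequalities returned by the oracle are already infeasible. One can also solve a linear program over the system, together with its dual. The dual solution is supported on the returned inequalities.

The dual of~\eqref{lp} is
\begin{alignat}{3}
\textbf{minimize: }\ &&\sum_j\alpha_j+\mu(M)&\tag{D}\label{dual}\\
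\textbf{s.t.: }\ &&\eta_j\,g_j(S)-\mu(S)&\ \le\ \alpha_j&\quad&\forall j\in J,\ S\subseteq M\notag\\
&&\sum_j\eta_j&\ =\ 1\notag\\
&&\eta,\alpha,\mu&\ \ge\ 0.\notag
\end{alignat}

\subsection{Part (a): Fractionally Subadditive Speeds}

Given a non-negative point, the constraints of job $j$ hold trivially if $\eta_j=0$. Otherwise they are separated by one demand query at prices $\mu/\eta_j$. We thus obtain an optimal solution $(z,V^*)$ of~\eqref{lp} with polynomial support.

We now use the round-or-cut method (see, e.g.,~\cite{CFLP}). Let $Q$ be the polytope of all families $(w^{S,j})$, indexed by the support of $z$, in which every $w^{S,j}$ is a clause of $g_j$ for $S$. Fractional subadditivity gives $Q\neq\emptyset$.

Run the ellipsoid method on $Q$. At each query point, first check non-negativity, the equations $w^{S,j}(S)=g_j(S)$, and the singleton constraints. If they all hold, apply Lemma~\ref{lem:round}. It returns either a violated inequality of $Q$ or a schedule, in which case we stop. Since $Q\ne\emptyset$, the method cannot end with a proof of infeasibility. At any point of $Q$, the lemma returns a schedule. So we obtain a schedule of makespan at most $48/V^*\le48L^*$ in polynomial time. \qed

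\subsection{Part (b): Non-monotone Submodular Speeds}

We replace the demand oracle by a greedy procedure that grows two disjoint sets, an idea used, for example, in~\cite{HCCW}.

\begin{lemma}\label{lem:twin}
Let $g\ge0$ be submodular with $g(\emptyset)=0$, and let $p\ge0$. With $O(m)$ value queries, one can find a set $T$ and a clause for $T$ such that $g(T)-p(T)\ge\frac16g(S)-p(S)$ for all $S\subseteq M$.
\end{lemma}
\begin{proof}
Start with $T_1=T_2=\emptyset$ and scan the machines once. For machine $i$, let $w_i$ be the larger of the current values $g(i\mid T_1)$ and $g(i\mid T_2)$. If $w_i\ge3p_i$, add $i$ to a set attaining this value. At the end, let $T$ be the more valuable of the two sets. By submodularity, $(w_i)_{i\in T}$ is a clause for $T$. Moreover, $g(T)\ge3p(T)$.

For the final sets, we have $g(i\mid T_1)\le w_i$ for $i\in T_2$, and $g(i\mid T_1)<3p_i$ for $i\notin T_1\cup T_2$. Since $w$ is non-negative on $T_2$ and $w(T_2)=g(T_2)$, it follows that
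\[
g(S\cup T_1)\le g(T_1)+g(T_2)+3p(S).
\]
The same bound holds for $g(S\cup T_2)$. As $T_1\cap T_2=\emptyset$ and $g\ge0$, submodularity gives
\[
g(S)\le g(S\cup T_1)+g(S\cup T_2)\le4g(T)+6p(S).
\]
Hence $g(T)-p(T)\ge\frac23g(T)\ge\frac16g(S)-p(S)$. \qed
\end{proof}

For a number $D>0$, run the ellipsoid method on the constraints of~\eqref{dual} together with $\sum_j\alpha_j+\mu(M)\le D$. Check this last inequality, non-negativity, and $\sum_j\eta_j=1$ directly. For each $j$ with $\eta_j>0$, test only the set that Lemma~\ref{lem:twin} returns for $g_j$ at prices $\mu/\eta_j$. There are two possible outcomes.
\begin{itemize}
\item Some point passes all tests. Then $(\eta,6\alpha,6\mu)$ is feasible for~\eqref{dual}, so $V^*\le6D$.
\item The generated inequalities are infeasible. By duality, \eqref{lp} restricted to the generated pairs $(S,j)$ then has a solution of value $V>D$. We know a clause for each of these pairs.
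\end{itemize}

Let $\gamma:=\min_j\max_ig_j(\{i\})$. Subadditivity gives $V^*\le m\gamma$, and assigning every job to its fastest single machine gives $V^*\ge\gamma/n$. Start with $D=m\gamma$, where the first outcome must occur, and divide $D$ by $1.001$ until the second outcome occurs. This takes $O(1+\log(nm))$ rounds and yields a solution of value $V>V^*/6.006$.

All its clauses are valid, so Lemma~\ref{lem:round} returns a schedule. Its makespan is at most $48\cdot6.006\,L^*<289\,L^*$. \qed

\end{document}
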